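\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,setspace}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\onehalfspacing

\title{The Size of Stable Risk-Sharing Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Genicot and Ray (2003) proved that informal insurance groups have bounded size when subgroups can credibly secede. I determine which sizes are stable in their model when agents are patient. Under stationary symmetric transfers, the stable sizes form finitely many bands, whose endpoints I give in closed form. The largest stable group has order $(1-\delta)^{-1}$, where $\delta$ is the discount factor, unless the probability $p$ of high income is $2^{-1/j}$ for an integer $j$. At these values, which include $p=1/2$, the order can jump to $(1-\delta)^{-3/2}|\log(1-\delta)|^{-1/2}$. For $p<1/2$, the order remains $(1-\delta)^{-1}$ when arbitrary asymmetric and history-dependent arrangements are allowed.
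\end{abstract}

\section{Introduction}

Households without access to formal insurance often protect each other against income shocks. No court enforces these transfers, so a household with a good harvest pays only if it expects to gain from staying in the group. If a defaulter must live in autarky, this requirement places no limit on the size of a group of patient agents. \citet{GR} showed that the conclusion changes when defaulters can leave together and insure each other, even if the breakaway group must itself be immune to secession. Only finitely many group sizes are then stable.

Their theorem says that a largest stable size exists. It does not say how large that size is, how it grows with patience, or which smaller sizes are stable. These questions are difficult because stability is recursive. A size may be stable only because the sizes that would threaten it are unstable, and greater patience helps the breakaway groups as well as the original one. Stable sizes have therefore been found by computation for particular parameters. This paper determines them analytically for patient agents.

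The basic trade-off is simple. Suppose that each of $n$ agents is rich with probability $p$ and that income is pooled. The risk that remains costs each member about $A/n$ per period, for a constant $A$. In a typical period about $pn$ members are rich. If they leave together, their cost rises to $A/(pn)$. This penalty shrinks with $n$, because those who leave can replace most of the insurance that the others provided. The transfer that each of them saves today does not shrink. Secession therefore becomes attractive when $n$ is of order $(1-\delta)^{-1}$. It is credible, however, only if a group of size $pn$ is stable. If it is not, the rich must fall back on a smaller group, and the larger group may survive after all.

\paragraph{Stable Sizes.} Theorem \ref{T1} solves this recursion for stationary symmetric transfers. In an explicit unit $m$, proportional to $\delta/(1-\delta)$, the stable sizes fill the bands
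\[
\left[0,\frac{1-p}{p}\right]
\qquad\text{and}\qquad
\left[\frac{1-p}{2p^j-1},\ \frac{1-p}{p(2p^j-1)}\right]
\quad\text{for each } j\ge1 \text{ with } p^j>\tfrac12 .
\]
Preferences and income levels enter only through the unit. The number of bands and their positions depend on $p$ alone.

\paragraph{Critical Probabilities.} When $p^j=1/2$ for some $j$, the rich members of a very large group are, to first order, indifferent between staying and leaving. Stability is then decided by moderately rare income realizations. Theorem \ref{T2} gives an explicit coefficient whose sign determines whether one more band exists, and locates that band. When it exists, its groups have size of order $m^{3/2}/\sqrt{\log m}$. The only parameters that I leave unresolved for stationary transfers are those at which $p$ is critical and this coefficient is zero.

\paragraph{General Arrangements.} A group could try to retain its rich members by promising them more in the future, or by treating members unequally. Theorem \ref{T3} shows that for $p<1/2$, these instruments do not change the order of the largest stable size. For such arrangements I do not determine the leading constant, and for $p\ge1/2$ I prove only a lower bound.

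\paragraph{Related Literature.} Risk sharing under limited commitment and individual deviations is studied by \citet{Kimball}, \citet{CR}, \citet{Kocherlakota} and \citet{LTW}. The model and the recursive notions of stability used here are due to \citet{GR}, whose requirement that deviations be credible is related to coalition-proofness \citep{BPW}. The observation that diminishing gains from size bound the stable groups is also theirs, as is the finding that insurance need not be monotone in the need for it. To my knowledge, neither the growth rate of their bound nor the shape of the set of stable sizes was known.

\citet{Bold} characterizes efficient dynamic contracts under subgroup deviations. \citet{BB} solve such a model numerically and find that the largest stable groups are much smaller than the Indian villages in their data. \citet{FMV} show that subgroup deviations make the effect of group size on insurance ambiguous, and study this effect in Malawi. Theorem \ref{T1} describes how stability is lost and regained as size increases. \citet{CKMP} analyze coalitional deviations that rely on trust in future cooperation, while \citet{BGR} and \citet{AMS} study insurance on networks.

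The proof of Theorem \ref{T3} adapts two known ideas. The first is the argument of \citet{Ray} that an objection which is not credible yields a credible objection by a smaller coalition. The second is that rewarding current transfers with promises spreads out continuation utilities, as in \citet{TW} and \citet{AL}.

\section{Model}\label{model}

Agents are identical, live forever, and discount the future by $\delta\in(0,1)$. In each period an agent is \emph{rich}, with income $h$, with probability $p\in(0,1)$. She is \emph{poor}, with income $\ell\in(0,h)$, with probability $q=1-p$. Incomes are independent across agents and periods, are publicly observed, and cannot be stored. Utility $u:(0,\infty)\to\mathbb R$ is three times continuously differentiable, with $u'>0$ and $u''<0$. Lifetime payoffs are multiplied by $1-\delta$.

In a group of size $n$, the \emph{state} is the number $K$ of rich members. A \emph{scheme} $t=(t_1,\dots,t_{n-1})$ requires each rich member to pay $t_k\in[0,h)$ in state $k$, and divides the proceeds equally among the poor. There are no transfers in states $0$ and $n$. Let $v(t,n)$ be a member's expected utility per period.

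\begin{defn}\label{stable}
Size $1$ is stable, with value $v^*(1)=pu(h)+qu(\ell)$. For $n\ge2$, a scheme $t$ is \textbf{stable} if
\begin{equation}\label{P}
v(t,n)\ge v^*(s)\quad\text{for every stable size } s<n
\end{equation}
and, for every $1\le k\le n-1$ and every stable size $s\le k$,
\begin{equation}\label{Enf}
(1-\delta)u(h-t_k)+\delta v(t,n)\ge(1-\delta)u(h)+\delta v^*(s).
\end{equation}
Size $n$ is \textbf{stable} if it has a stable scheme. In that case $v^*(n)$ is the largest value of such a scheme.\footnote{The maximum exists. Lowering a transfer that exceeds the equalizing transfer to that level raises $v$ and relaxes all constraints, so attention can be restricted to a compact set. Whether the zero scheme is admitted does not matter below, since $v^*(2)>v^*(1)$ when $\delta$ is close to one.}
\end{defn}

The participation constraint \eqref{P} prevents a subgroup from leaving before incomes are drawn. The enforcement constraint \eqref{Enf} prevents a subgroup of rich members from keeping their income and starting a stable group in the next period. Let $N(\delta)$ be the supremum of the stable sizes.

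I fix $(u,p,h,\ell)$ and let $\delta\to1$. Write $\mu=ph+q\ell$ and
\[
r=\frac{1-\delta}{\delta},\qquad
\Delta=u(h)-u(\mu),\qquad
A=-\tfrac12u''(\mu)\,pq(h-\ell)^2,\qquad
m=\frac{A}{r\Delta}.
\]
Here $\Delta$ is what full insurance costs a rich agent today, and $A$ measures the cost of risk. Group size will be measured in units of $m$, which tends to infinity. Logarithms are natural, $x_+=\max(x,0)$, and $x\sim y$ means $x/y\to1$.

\section{Stable Group Sizes}

\subsection{The Value of a Larger Group}

Define the \emph{loss} of a payoff $v$ as $(u(\mu)-v)/(r\Delta)$. Let $e(n)$ be the loss when $n$ agents share their income equally in every state. By concavity, no way of sharing income among $n$ agents has a lower average loss.

\begin{prop}\label{value}
There is a constant $C$, independent of $\delta$ and $n$, such that
\[
\left|e(n)-\frac mn\right|\le\frac{Cm}{n^{3/2}},\qquad
\frac{m}{Cn}\le e(n)\le\frac{Cm}{n},\qquad
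e(n)-e(n+1)\ge\frac{m}{Cn^2}.
\]
\end{prop}

For a stable size $n$, let $w(n)$ be the loss of $v^*(n)$. The best credible option of $k$ agents has loss
\[
f(k)=\min\{w(s): s\le k,\ s\text{ stable}\}.
\]
The function $f$ is nonincreasing, and $f(k)\ge e(k)$. By \eqref{P}, the minimum is attained at the largest stable $s\le k$.

Define the \emph{sacrifice} of a rich member in state $k$ as $z_k=(u(h)-u(h-t_k))/\Delta$. A scheme with loss $w$ is stable if and only if
\begin{equation}\label{scaled}
w\le f(n-1)\qquad\text{and}\qquad z_k\le f(k)-w\quad(1\le k\le n-1).
\end{equation}
Equal sharing requires the sacrifice $\tau(k/n)$, where
\[
\tau(\theta)=\frac{u(h)-u(\ell+\theta(h-\ell))}{\Delta},\qquad
\tau(p)=1,\qquad
\tau'(p)=-\kappa,\qquad
\kappa=\frac{u'(\mu)(h-\ell)}{\Delta}.
\]

\subsection{Bands of Stable Sizes}

Let $J$ be the largest integer $j\ge0$ with $p^j>1/2$. Call $p$ \emph{critical} if $p^{J+1}=1/2$. Set
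\[
\alpha_0=0,\qquad
\alpha_j=\frac{q}{2p^j-1}\quad(1\le j\le J),\qquad
\beta_j=\frac{q}{p(2p^j-1)}\quad(0\le j\le J).
\]
I call $[\alpha_j,\beta_j]$ \emph{band} $j$. The bands are disjoint and are listed in increasing order.

\begin{thm}\label{T1}
Fix $\eta>0$ and $X<\infty$. The following hold for all $\delta$ close enough to one.
\begin{enumerate}
\item Size $n$ is stable if $n/m\le\beta_0-\eta$, or if $\alpha_j+\eta\le n/m\le\beta_j-\eta$ for some $1\le j\le J$.
\item If $n$ is stable and $n/m\le X$, then $n/m$ is within $\eta$ of one of the bands.
\end{enumerate}
If $p$ is not critical, the second statement also holds with $X=\infty$.
\end{thm}

A group of size $n=xm$ must share income almost equally in the states near $pn$. Any fixed departure from equality would cost more than all the gains from its size. Stability therefore comes down to
\begin{equation}\label{tradeoff}
\underbrace{f(pn)}_{\text{loss after leaving}}-\underbrace{1/x}_{\text{loss from staying}}\ \ge\ \underbrace{1}_{\text{sacrifice today}}.
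\end{equation}
While the rich can form a stable group of their own size, $f(pn)\approx1/(px)$, and \eqref{tradeoff} reads $x\le q/p$. This gives band $0$.

In the gap after band $j$, the function $f$ stays at about $1/\beta_j$. The loss from staying keeps falling, so stability returns once $1/x\le1/\beta_j-1$. It lasts until the rich are numerous enough to form a group in the new band. Hence
\[
\frac1{\alpha_{j+1}}=\frac1{\beta_j}-1,\qquad \beta_{j+1}=\frac{\alpha_{j+1}}{p}.
\]
The recursion stops when $\beta_j\ge1$, and its solution is the one displayed above.

\begin{cor}\label{cor1}
If $p$ is not critical, then
\[
N(\delta)\sim\frac{q^2(h-\ell)^2\,|u''(\mu)|}{2(2p^J-1)\,(u(h)-u(\mu))}\cdot\frac1{1-\delta},
\qquad
u(\mu)-v^*(N(\delta))\sim\frac{(1-\delta)\Delta}{\beta_J}.
\]
\end{cor}

The coefficient $\beta_J$ tends to one as $p$ rises to a critical value, and to infinity as $p$ falls to it. Small changes in income risk can therefore have large effects on group size.

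\begin{example}
For $p=0.8$ the bands are approximately
\[
[0,\,0.25],\qquad[0.33,\,0.42],\qquad[0.71,\,0.89],\qquad[8.33,\,10.42].
\]
For $p=0.79$ there are only three bands, and the last ends at about $1.07$. A group of size $1.07m$ is a good enough refuge for the rich to destabilize all groups beyond its band. A group of size $0.89m$ is not.
\end{example}

These effects are due entirely to subgroups. If \eqref{P} and \eqref{Enf} were imposed only for $s=1$, equal sharing would be stable at every size as soon as $e(1)-e(2)\ge\tau(0)$, which holds for $\delta$ close to one.

\subsection{Critical Probabilities}

If $p$ is critical, then $\beta_J=1$, and the two sides of \eqref{tradeoff} agree to first order for very large groups. The outcome depends on the next term in $f$. Let $a_j=1/\alpha_j$ for $j\ge1$ and $b_j=1/\beta_j$, and define
\begin{equation}\label{gamma}
\gamma_0=\frac pq\left|p\kappa-\frac1q\right|,\qquad
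\gamma_j=p\left(\gamma_{j-1}-\kappa\sqrt{pq\,a_j}\right)+a_j\sqrt{3pq\,b_j}\quad(1\le j\le J).
\end{equation}

\begin{thm}\label{T2}
Suppose that $p$ is critical.
\begin{enumerate}
\item If $\gamma_J<0$, then $N(\delta)\sim m$.
\item If $\gamma_J>0$, let $M=m^{3/2}/(\gamma_J\sqrt{\log m})$ and fix $\eta>0$. For $\delta$ close enough to one, every size in $[(1+\eta)M,(1-\eta)M/p]$ is stable, and every stable size above $(1+\eta)m$ lies in $[(1-\eta)M,(1+\eta)M/p]$. In particular, $N(\delta)\sim M/p$.
\end{enumerate}
\end{thm}

The proof shows that the best loss in band $j$ is $b_j+(\gamma_j+o(1))\sqrt{(\log m)/m}$. The correction arises because the number of rich members fluctuates. Near the edge of a band, the group must cut transfers in some states. This lowers the value of membership, which forces further cuts. The scheme survives only if these states are rare enough. When $\gamma_J>0$, the best group in band $J$ is slightly too small to attract the rich members of a very large group.

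\begin{cor}\label{cor2}
If $p=1/2$ and $\kappa\ne4$, then
\[
N(\delta)\sim\frac{4}{|\kappa-4|}\cdot\frac{m^{3/2}}{\sqrt{\log m}}.
\]
\end{cor}

Both cases of Theorem \ref{T2} occur. As $u$ varies, $\kappa$ takes every value in $(1/q,\infty)$. For $p=2^{-1/2}$, the coefficient $\gamma_1$ is positive when $\kappa$ is close to $1/q$, and negative when $\kappa=1/(pq)$.

\section{History-Dependent and Asymmetric Arrangements}

An \emph{arrangement} for $n$ agents assigns positive consumptions $(c_i)$, summing to total income, to every history $H$ of past income profiles and every current profile $y$. Let $v_i(H)$ be the continuation payoff of $i$ after $H$, before current incomes are drawn. Breakaway groups may now include poor agents and may divide their gains unequally.

\begin{defn}\label{general}
Autarky is generally stable for one agent, and $\mathcal V(1)=\{v^*(1)\}$. For $n\ge2$, an arrangement is \textbf{generally stable} if there is no history $H$, nonempty proper subgroup $S$ and vector $\tilde v\in\mathcal V(|S|)$ such that either
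\begin{enumerate}
\item[(i)] $\tilde v_i>v_i(H)$ for all $i\in S$, or
\item[(ii)] for some income profile $y$ and all $i\in S$,
\[
(1-\delta)u(y_i)+\delta\tilde v_i>(1-\delta)u(c_i(H,y))+\delta v_i(H,y).
\]
\end{enumerate}
The set $\mathcal V(n)$ consists of the initial payoff vectors of generally stable arrangements.
\end{defn}

Let $N^G(\delta)=\sup\{n:\mathcal V(n)\ne\emptyset\}$. Both the group and its subgroups have more options than in Definition \ref{stable}, so there is no immediate inequality between $N^G$ and $N$.

\begin{thm}\label{T3}
For every $p$, $\liminf_{\delta\to1}N^G(\delta)/m\ge q/p$. If $p<1/2$, then also
\[
\limsup_{\delta\to1}N^G(\delta)/m<\infty.
\]
\end{thm}

When $p<1/2$, some stable group of order $m$ gives each member a loss below one. A much larger group must then give almost every rich member a lifetime payoff above $u(\mu)$. It cannot do so through current consumption for long, since it would then provide too little insurance. It must use promises, which make continuation payoffs more dispersed in every period. Eventually those who have been promised the least prefer to leave.

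\section{Conclusion}

This paper determines the stable group sizes in the model of \citet{GR} for patient agents and stationary symmetric transfers, apart from the case in which $p$ is critical and $\gamma_J=0$. The stable sizes form bands, because a gap among the smaller sizes protects larger groups from secession. The largest group is proportional to $(1-\delta)^{-1}$ away from the critical probabilities, and can be of higher order at them. For $p<1/2$ the same growth rate holds for general arrangements. The leading constant for general arrangements, and their growth rate for $p\ge1/2$, remain open.

\appendix

\section{Preliminary Results}

The letter $C$ denotes a positive constant that may change between occurrences and does not depend on $\delta$ or $n$. Limits are taken along sequences with $\delta\to1$, where $n$ may depend on $\delta$.

Call a state $k$ \emph{typical} if $|k-pn|\le2\sqrt{n\log n}$. The inequality $\Prob(|K-pn|\ge x)\le2\exp(-2x^2/n)$ of \citet{Hoeffding} shows that the other states have total probability at most $2n^{-8}$. For large $n$, every typical state satisfies $k/n\in I=[p/2,(1+p)/2]$.

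\begin{lem}\label{L1}
The loss of a scheme is $e(n)+m\,\E W_K$, where $W_k\ge0$, $W_0=W_n=0$, and:
\begin{enumerate}
\item if $z_k\le\tau(k/n)$, then $W_k\le C$, and $W_k=0$ in the case of equality;
\item if $z_k\le\tau(k/n)$ and $k/n\in I$, then
\[
C^{-1}(\tau(k/n)-z_k)^2\le W_k\le C(\tau(k/n)-z_k)^2.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $AW_k$ be the utility of mean income in state $k$ minus the members' mean utility in that state. This gives the formula, and $W_k\ge0$ by concavity. If $z_k\le\tau(\theta)$, where $\theta=k/n$, then all consumptions lie in $[\ell,h]$, and they are equal when $z_k=\tau(\theta)$. This proves the first part.

Let the consumption of a rich member exceed mean income by $d\ge0$. Since $u'$ is bounded above and away from zero on $[\ell,h]$, $\tau(\theta)-z_k$ is within constant factors of $d$. Since the same is true of $-u''$, $W_k$ is within constant factors of the cross-sectional variance of consumption, which is $\theta d^2/(1-\theta)$.
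\end{proof}

The \emph{basic scheme} shares income equally in typical states and makes no transfers otherwise. Let $\hat w(n)$ be its loss.

\begin{lem}\label{L2}
There is an $n_0$, independent of $\delta$, such that for $n\ge n_0$,
\[
e(n)\le\hat w(n)\le e(n)+Cmn^{-8}<e(n-1).
\]
For such $n$, the basic scheme is stable if $\tau(k/n)+\hat w(n)\le f(k)$ for every typical $k$.
\end{lem}

\begin{proof}
The inequalities follow from Lemma \ref{L1} and Proposition \ref{value}. They give $\hat w(n)<f(k)$ for all $k\le n-1$. This verifies participation, and enforcement in the states without transfers.
\end{proof}

\begin{lem}\label{L3}
If $n$ is stable, then
\begin{equation}\label{nec}
w(n)\ge e(n)+\frac mC\,\E\Big[\big(\tau(K/n)+w(n)-f(K)\big)_+^2\,;\ K/n\in I\Big].
\end{equation}
If also $n\to\infty$ and $w(n)=O(1)$, there are typical states $k$ with $1+w(n)\le f(k)+o(1)$.
\end{lem}

\begin{proof}
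The best stable scheme satisfies $z_k\le f(k)-w(n)$, so Lemma \ref{L1} gives \eqref{nec}. If $w(n)=O(1)$, the expectation is $O(1/m)$. Typical states have probability tending to one, so the integrand is $O(1/m)$ at one of them. Finally, $\tau(k/n)\to1$ uniformly over typical states.
\end{proof}

The last lemma is needed only for Theorem \ref{T2}. Let
\[
\rho=\sqrt{\frac{\log m}{m}},\qquad Z_k=\frac{k-pn}{\sqrt{pq\,n\log m}}.
\]
Suppose that $n/m$ has a limit in $(0,\infty)$. Then $Z_k$ is uniformly bounded over typical states, and $e(n)=m/n+o(\rho)$ by Proposition \ref{value}. I use the normal approximation to binomial tails \citep[Chapter VII]{Feller}: if $x\to\infty$ and $x^3/\sqrt n\to0$, then the probabilities that $K-pn\ge x\sqrt{pqn}$ and that $K-pn\le-x\sqrt{pqn}$ are both asymptotic to the standard normal tail at $x$. Thus, for fixed $z>0$,
\begin{equation}\label{MD}
\Prob(Z_K\ge z)=m^{-z^2/2+o(1)},\qquad \Prob(Z_K\le-z)=m^{-z^2/2+o(1)}.
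\end{equation}

\begin{lem}\label{L4}
Suppose that $n/m$ has a limit in $(0,\infty)$, and let $G_k=f(k)-m/n-\tau(k/n)$. Let $d$ and $\xi$ be real constants.
\begin{enumerate}
\item If $G_k\ge\rho(d+\xi Z_k-o(1))$ uniformly over typical $k$, and $d>|\xi|$, then $f(n)\le m/n+o(\rho)$.
\item If $G_k\le\rho(d+\xi Z_k+o(1))$ uniformly over typical $k$, and $d<|\xi|$, then $n$ is eventually not stable.
\end{enumerate}
\end{lem}

\begin{proof}
For the first part, take any $\eta>0$ with $2\eta<d-|\xi|$, and choose $z>1$ with $|\xi|z<d-2\eta$. Let $\bar w=m/n+\eta\rho$. It suffices to show that eventually $f(n)\le\bar w$. This is immediate if $f(n-1)\le\bar w$. Otherwise, consider the scheme with sacrifices
\[
z_k=\min\{\tau(k/n),\,f(k)-\bar w\}\ge0.
\]
In typical states, $\tau(k/n)-z_k=(\eta\rho-G_k)_+$. This is $O(\rho)$, and is eventually zero whenever $|Z_k|\le z$. By Lemma \ref{L1} and \eqref{MD}, the loss of the scheme is at most
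\[
e(n)+Cm\left(\rho^2m^{-z^2/2+o(1)}+n^{-8}\right)=\frac mn+o(\rho)\le\bar w .
\]
The scheme therefore satisfies \eqref{scaled}, and $f(n)\le\bar w$.

For the second part, choose $z\in(0,1)$ and $\eta>0$ with $d-|\xi|z<-2\eta$. Suppose that $n$ is stable, and let $g=w(n)-e(n)\ge0$. By \eqref{MD}, the typical states with $\xi Z_k\le-|\xi|z$ have probability at least $m^{-z^2/2+o(1)}$. In these states, eventually,
\[
\tau(k/n)+w(n)-f(k)=g-G_k+o(\rho)\ge g+\eta\rho .
\]
Hence \eqref{nec} gives
\[
g\ge m^{1-z^2/2+o(1)}(g+\eta\rho)^2\ge m^{(1-z^2)/2+o(1)}(g+\eta\rho).
\]
The power of $m$ on the right tends to infinity, which is a contradiction.
\end{proof}

\section{Proofs}

\subsection{Proof of Proposition \ref{value}}

Let $\bar y_n$ be the mean of the first $n$ incomes and $\sigma^2=pq(h-\ell)^2$. Then $e(n)=(m/A)(u(\mu)-\E u(\bar y_n))$. Since $\E(\bar y_n-\mu)^4=O(n^{-2})$, we have $\E|\bar y_n-\mu|^3=O(n^{-3/2})$. Taylor's theorem gives
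\[
u(\mu)-\E u(\bar y_n)=A/n+O(n^{-3/2}),
\]
which is the first claim. The second holds because $\bar y_n$ has variance $\sigma^2/n$ and $-u''$ is bounded above and away from zero on $[\ell,h]$.

Let $\nu>0$ be the minimum of $-u''$ on $[\ell,h]$. By symmetry, $\E[\bar y_n\mid\bar y_{n+1}]=\bar y_{n+1}$. Expanding $u$ around $\bar y_{n+1}$,
\[
\E u(\bar y_{n+1})-\E u(\bar y_n)\ge\frac\nu2\,\E(\bar y_n-\bar y_{n+1})^2=\frac{\nu\sigma^2}{2n(n+1)}.
\]
This proves the third claim.\qed

\subsection{Proof of Theorem \ref{T1} and Corollary \ref{cor1}}

Extend the notation by setting $a_j=(2p^j-1)/q$ for $1\le j\le J+1$. Direct calculation gives
\begin{equation}\label{ident}
a_{j+1}=b_j-1\quad(0\le j\le J),\qquad b_j=pa_j\quad(1\le j\le J).
\end{equation}
Moreover, $a_{J+1}\le0$, with equality exactly when $p$ is critical. Since $qb_j<1$, we have $a_{j+1}<pb_j$. Thus
\begin{equation}\label{order}
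\beta_j<\beta_j/p<\alpha_{j+1}\qquad(0\le j<J).
\end{equation}

\textbf{Step 1: Sizes in band $0$ are stable.} Let $0<\eta<\beta_0$ and $n\le(\beta_0-\eta)m$. By Proposition \ref{value} and Lemma \ref{L2}, there is a sequence $\varepsilon_n\to0$, independent of $\delta$, such that for large $n$ and typical $k$,
\[
f(k)-\hat w(n)\ge e(k)-\hat w(n)\ge\frac mn\left(\frac qp-\varepsilon_n\right)\ge\frac{\beta_0-\varepsilon_n}{\beta_0-\eta},
\qquad \tau(k/n)\le1+\varepsilon_n .
\]
The basic scheme is therefore stable once $n$ exceeds a constant $n_1$ that depends on $\eta$ but not on $\delta$. For $2\le n\le n_1$ and $k<n$,
\[
f(k)-e(n)\ge e(n-1)-e(n)\ge m/(Cn_1^2).
\]
This exceeds $\tau(0)$ for large $m$, so equal sharing in all states is stable at these sizes.

Since $f$ is nonincreasing, it follows that $f(n)=O(1)$ whenever $n/m$ is bounded away from zero. The last part of Lemma \ref{L3} thus applies to all such stable sizes.

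I now prove the following two statements for $j=0,\dots,J$.
\begin{itemize}
\item[$(S_j)$] If $n/m\to x\in(\alpha_j,\beta_j)$, then the basic scheme is eventually stable, so that $w(n)\to1/x$.
\item[$(U_j)$] If $n$ is stable and $n/m\to x\in(\beta_j,\infty]$, then $1/x\le a_{j+1}$, where $1/\infty=0$.
\end{itemize}
Step 1 gives $(S_0)$.

\textbf{Step 2: $(S_j)$ implies $(U_j)$.} Take the typical states $k$ from Lemma \ref{L3}. Then $k/m\to px>\alpha_j$. For every $x'$ strictly between $\alpha_j$ and $\min(px,\beta_j)$, the size $\lfloor x'm\rfloor$ is eventually stable and smaller than $k$, and its loss tends to $1/x'$. Since $w(n)\ge e(n)\to1/x$, Lemma \ref{L3} gives
\[
1+\frac1x\le\frac1{\min(px,\beta_j)}.
\]
If $px\le\beta_j$, this says $x\le\beta_0$, contrary to $x>\beta_j$. Hence $1/x\le b_j-1=a_{j+1}$.

\textbf{Step 3: $(U_{j-1})$ implies $(S_j)$.} Let $n/m\to x\in(\alpha_j,\beta_j)$. Typical states satisfy $k/m\to px<\alpha_j$. By $(U_{j-1})$, every stable size $s\le k$ satisfies $s\le(\beta_{j-1}+o(1))m$. Since $w(s)\ge e(s)$, we obtain, uniformly over typical $k$,
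\[
f(k)\ge b_{j-1}-o(1)=1+a_j-o(1).
\]
On the other hand, $\tau(k/n)+\hat w(n)\to1+1/x<1+a_j$. Lemma \ref{L2} gives $(S_j)$.

If either part of the theorem failed for $\delta$ arbitrarily close to one, we could pass to a subsequence along which $n/m$ converges in $[0,\infty]$. This would contradict Step 1, some $(S_j)$, or some $(U_j)$. In particular, $(U_J)$ excludes every finite $x>\beta_J$, and it excludes $x=\infty$ when $a_{J+1}<0$. This proves the theorem.

For noncritical $p$, it follows that $N(\delta)/m\to\beta_J$. Also $w(N(\delta))\ge e(N(\delta))\to b_J$, while $(S_J)$ and \eqref{P} give $\limsup w(N(\delta))\le b_J$. Substituting the definitions of $m$ and of the loss proves the corollary.\qed

\subsection{Proof of Theorem \ref{T2} and Corollary \ref{cor2}}

Let $F_j=f(\lfloor\beta_jm/p\rfloor)$. By Theorem \ref{T1} and \eqref{order}, this is the loss of a stable size asymptotic to $\beta_jm$. I first show by induction that
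\begin{equation}\label{second}
F_j=b_j+(\gamma_j+o(1))\rho\qquad(0\le j\le J).
\end{equation}

\textbf{Step 1: The end of band $0$.} Suppose that $n/m\to\beta_0$, and write $m/n=b_0+y\rho$, where $y$ need not be bounded. Since $b_0=p/q$, typical states satisfy
\[
k/n=p(1+\rho Z_k)+o(\rho).
\]
They lie in the interior of band $0$, so the basic scheme is stable at size $k$, and $f(k)=m/k+o(\rho)$. Expanding $m/k$ and $\tau$ gives
\[
G_k=\rho\left(\frac qp\,y+\Big(p\kappa-\frac1q\Big)Z_k+o(1)\right).
\]
Fix $\eta>0$. For sizes with $y\to\gamma_0+\eta$, the first part of Lemma \ref{L4} gives $F_0\le b_0+(\gamma_0+\eta+o(1))\rho$. By the second part, sizes with $y\le\gamma_0-\eta$ are eventually not stable. The stable size $n$ that attains $F_0$ therefore satisfies
\[
F_0\ge e(n)\ge b_0+(\gamma_0-\eta-o(1))\rho .
\]
As $\eta$ is arbitrary, \eqref{second} holds for $j=0$.

\textbf{Step 2: The start of band $j$.} Let $1\le j\le J$ and assume \eqref{second} for $j-1$. Let $s_j$ be the smallest stable size above $\beta_{j-1}m/p$. Then $s_j/m\to\alpha_j$ by Theorem \ref{T1}.

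Suppose that $n/m\to\alpha_j$, and write $m/n=a_j+y\rho$. Typical states satisfy $k/m\to p\alpha_j$, which lies in $(\beta_{j-1},\alpha_j)$ by \eqref{order}. Thus $f(k)=F_{j-1}$ eventually. Also $k/n=p+\sqrt{pq\,a_j}\,\rho Z_k+o(\rho)$. Using \eqref{ident},
\[
G_k=\rho\left(\gamma_{j-1}-y+\kappa\sqrt{pq\,a_j}\,Z_k+o(1)\right).
\]
Let $y_j=\gamma_{j-1}-\kappa\sqrt{pq\,a_j}$ and fix $\eta>0$. By Lemma \ref{L4}, sizes with $y\ge y_j+\eta$ are eventually not stable. If $y\to y_j-\eta$, the same lemma gives $f(n)\le a_j+o(1)<F_{j-1}$, so $s_j\le n$. Therefore
\begin{equation}\label{start}
m/s_j=a_j+(y_j+o(1))\rho .
\end{equation}
Lemma \ref{L3}, applied at size $s_j$, also gives
\begin{equation}\label{startloss}
w(s_j)\le F_{j-1}-1+o(1)=a_j+o(1).
\end{equation}

\textbf{Step 3: The end of band $j$.} Suppose that $n/m\to\beta_j$, and let
\[
\zeta=\frac{s_j-pn}{\sqrt{pq\,n\log m}},
\]
so that $K\ge s_j$ if and only if $Z_K\ge\zeta$. By \eqref{start},
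\begin{equation}\label{end}
\frac mn=\frac m{s_j}\cdot\frac{s_j}{n}
=b_j+\rho\left(py_j+(1+o(1))\,\zeta a_j\sqrt{pq\,b_j}+o(1)\right).
\end{equation}

For the upper bound on $F_j$, choose $n$ so that $\zeta$ tends to a constant greater than $\sqrt3$. Consider the scheme that shares equally in the typical states with $k<s_j$ and makes no transfers otherwise. By Lemma \ref{L1} and \eqref{MD}, its loss is $w=m/n+o(\rho)$. In the states with transfers,
\[
f(k)=F_{j-1}\to1+a_j,\qquad \tau(k/n)+w\to1+b_j<1+a_j .
\]
So either $f(n-1)<w$, or the scheme is stable. In both cases $F_j\le f(n)\le w$. Letting the constant decrease to $\sqrt3$ in \eqref{end} gives $F_j\le b_j+(\gamma_j+o(1))\rho$.

For the lower bound, let $n$ be the largest stable size not exceeding $\beta_jm/p$, so that $w(n)=F_j$. In typical states with $k\ge s_j$, \eqref{startloss} gives
\[
\tau(k/n)+w(n)-f(k)\ge1+b_j-a_j-o(1)=2(1-p^j)-o(1).
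\]
This is bounded away from zero, so \eqref{nec} yields
\begin{equation}\label{endnec}
F_j\ge e(n)+\frac mC\left(\Prob(Z_K\ge\zeta)-2n^{-8}\right).
\end{equation}
Since $F_j$ is bounded, the probability tends to zero, and hence $\zeta\ge0$ eventually. Then \eqref{end} gives $e(n)\ge b_j-O(\rho)$. Combining this with the upper bound on $F_j$ and \eqref{endnec},
\[
\Prob(Z_K\ge\zeta)=O(\rho/m)\le m^{-3/2+o(1)}.
\]
By \eqref{MD}, $\zeta\ge\sqrt3-o(1)$. Now \eqref{end} gives $F_j\ge e(n)\ge b_j+(\gamma_j-o(1))\rho$. This proves \eqref{second}.

\textbf{Step 4: Sizes beyond band $J$.} Since $p$ is critical, $\beta_J=1$ and $F_J=1+(\gamma_J+o(1))\rho$. Fix a small $\eta>0$, and suppose that $n>(1+\eta)m$ is stable. Then $n/m\to\infty$ by Theorem \ref{T1}. Hence $w(n)\le F_J$, and $f(k)\le F_J$ in typical states.

By the central limit theorem, the typical states with $k\le pn$ eventually have probability at least $1/3$. In these states $\tau(k/n)\ge1$. Thus \eqref{nec} gives
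\[
F_J\ge\frac mC\,(1+w(n)-F_J)_+^2,
\]
and therefore
\[
e(n)\le w(n)\le F_J-1+O(m^{-1/2})=(\gamma_J+o(1))\rho .
\]
If $\gamma_J<0$, this is impossible, which together with Theorem \ref{T1} proves the first part. If $\gamma_J>0$, it gives $n\ge(1-o(1))M$, since $e(n)\sim m/n$ and $M=m/(\gamma_J\rho)$.

Next let $(1+\eta)M\le n\le(1-\eta)M/p$. Typical states satisfy $m/p\le k\le(1-\eta/2)M$, so $f(k)=F_J$ by the previous paragraph. Moreover,
\[
\tau(k/n)=1+O\big(\sqrt{(\log n)/n}\big)=1+o(\rho),\qquad
\hat w(n)\le\left(\frac{\gamma_J}{1+\eta}+o(1)\right)\rho .
\]
By Lemma \ref{L2}, $n$ is stable and $w(n)=O(\rho)$.

Finally, let $n\ge(1+\eta)M/p$. Every typical state exceeds $\lceil(1+\eta/2)M\rceil$, which has just been shown to be stable with loss $O(\rho)$. Hence $f(k)=o(1)$ in typical states. If $n$ were stable, Lemma \ref{L3} would give $1+w(n)\le o(1)$, a contradiction. This proves the theorem.

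For $p=1/2$ we have $J=0$ and $\gamma_0=|\kappa-4|/2$, which gives the corollary.\qed

\subsection{Proof of Theorem \ref{T3}}

Let $\lambda_i(H)$ be the loss of $v_i(H)$, and let $\tilde\lambda_i$ be the loss of $\tilde v_i$. Condition (i) of Definition \ref{general} reads $\tilde\lambda_i<\lambda_i(H)$, and condition (ii) reads
\begin{equation}\label{gen}
\tilde\lambda_i<\lambda_i(H,y)+\frac{u(y_i)-u(c_i(H,y))}{\Delta}.
\end{equation}
By concavity, the losses in any vector of $\mathcal V(s)$ sum to at least $s\,e(s)$. The lower bound in the theorem follows from the next lemma.

\begin{lem}\label{L5}
Fix $x\in(0,q/p)$ and let $n=\lfloor xm\rfloor$. For $\delta$ close to one, the basic scheme is generally stable.
\end{lem}

\begin{proof}
Since $\hat w(n)<e(s)$ for all $s<n$, no subgroup can deviate under (i), or under (ii) in a state without transfers. Suppose that along some sequence a subgroup $S$ of size $s$ deviates in a typical state, where everyone consumes the mean income $\bar y$. Summing \eqref{gen} over $S$,
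\begin{equation}\label{sum}
\frac sn\,\big(e(s)-\hat w(n)\big)<\frac1n\sum_{i\in S}\frac{u(y_i)-u(\bar y)}{\Delta}.
\end{equation}
Pass to a subsequence with $s/n\to\theta\in[0,1]$. If $\theta=0$, the right side tends to zero. The left side is bounded away from zero because $s\,e(s)\ge m/C$, a contradiction.

If $\theta>0$, the left side tends to $(1-\theta)/x$. Let $L=(u(\mu)-u(\ell))/\Delta$, so that $L>p/q$ by strict concavity. Since $\bar y\to\mu$ and the fraction of rich agents tends to $p$, the right side has upper limit at most
\[
\min(\theta,p)-L(\theta-p)_+ .
\]
If $\theta\le p$, this is at most $p<q/x\le(1-\theta)/x$. If $\theta>p$, it is strictly less than
\[
p-\frac pq(\theta-p)=\frac pq(1-\theta)\le\frac{1-\theta}{x}.
\]
Both cases contradict \eqref{sum}.
\end{proof}

For the rest of the proof, let $p<1/2$. Fix $x\in(1,q/p)$ and $b\in(1/x,1)$, and let $s=\lfloor xm\rfloor$. By Lemma \ref{L5}, for $\delta$ close to one, $\mathcal V(s)$ contains a vector in which every loss is below $b$. Consider any generally stable arrangement for $n>s$ agents. By (i),
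\begin{equation}\label{few}
\#\{i:\lambda_i(H)\ge b\}<s\qquad\text{for every }H.
\end{equation}
The next lemma bounds the total loss of these agents.

\begin{lem}\label{L6}
There is a constant $C_1$, independent of $\delta$, $n$ and the arrangement, such that for every $H$,
\[
\sum_{i:\,\lambda_i(H)\ge b}\lambda_i(H)\le C_1m .
\]
\end{lem}

\begin{proof}
Fix $H$ and drop it from the notation. Let $T=(u(h)-u(\ell/2))/\Delta>1$ and $S=\{i:\lambda_i>2T\}$. By \eqref{few}, $S$ is a proper subgroup, and the agents with $b\le\lambda_i\le2T$ contribute at most $2Ts=O(m)$. It remains to bound the sum over $S$, which we may assume is nonempty.

Let $g_i=r\Delta\lambda_i=u(\mu)-v_i(H)$, and let $\bar g$ be its mean over $S$. Since an agent can leave for autarky, $0<g_i\le u(\mu)-v^*(1)$ for $i\in S$. Let $\underline d$ and $\overline d$ be the minimum and maximum of $u'$ on $[\ell/2,h+\ell/2]$. Choose a constant $\eta>0$ with $\eta\overline d\le1/2$ and $\eta(u(\mu)-v^*(1))\le\ell/2$.

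Consider the arrangement for $S$ in which, in every period, $i$ consumes $\bar y+\eta(\bar g-g_i)$, where $\bar y$ is the mean income of $S$. It is feasible, and all consumptions lie in $[\ell/2,h+\ell/2]$. By Proposition \ref{value}, there is a constant $C_0$ such that the payoff of $i$ falls short of $u(\mu)$ by at most
\[
\frac{C_0}{|S|}-\eta\underline d\,\bar g+\eta\overline d\,g_i .
\]
Suppose that $\sum_{i\in S}g_i\ge C_0/(\eta\underline d)$. Then this arrangement gives each $i\in S$ a loss of at most $\lambda_i/2$ after every history.

If it is generally stable, $S$ deviates from the original arrangement under (i). If it is not, then by (i) or \eqref{gen} some subgroup of $S$ has a generally stable payoff vector with losses below $\lambda_i/2+T<\lambda_i$. That subgroup deviates from the original arrangement under (i). Both cases are impossible. Hence $\sum_{i\in S}g_i<C_0/(\eta\underline d)$, and the claim follows from $1/(r\Delta)=m/A$.
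\end{proof}

Suppose now that $n\ge Bm$, where $B$ is a large constant to be chosen. I derive a contradiction for all $\delta$ above a threshold that does not depend on $n$. Let $d=(1-b)/2$, and take $B\ge4C_1/d$ and $\delta\ge1/2$.

\textbf{Step 1: A bounded measure of dispersion.} Define
\[
\Phi(H)=\sum_i(\lambda_i(H)+d)_+ .
\]
By Lemma \ref{L6},
\begin{equation}\label{bounded}
0\le\Phi(H)\le(b+d)n+C_1m\le2n .
\end{equation}
Let $Q=\{i:\lambda_i(H)\ge-d/2\}$. Feasibility and concavity imply $\sum_i\lambda_i(H)\ge0$. Hence
\[
0\le C_1m+b|Q|-\frac d2\,(n-|Q|).
\]
Since $b+d/2<1$ and $C_1m\le dn/4$, it follows that $|Q|\ge dn/4$.

\textbf{Step 2: Enforcement increases dispersion.} Fix $H$, and let $\E$ denote the expectation over current incomes $y$. Define
\[
Y_i=\lambda_i(H,y)+\frac{u(\mu)-u(c_i(H,y))}{\Delta}.
\]
The recursion for continuation payoffs gives $\E Y_i=\lambda_i(H)/\delta$. For a rich agent, the right side of \eqref{gen} is $Y_i+1$. So at every $y$, fewer than $s$ rich agents have $Y_i\ge b-1=-2d$. Taking expectations,
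\[
\sum_{i\in Q}\Prob(Y_i<-2d)\ge p|Q|-s .
\]
For $i\in Q$ we have $\E Y_i+d\ge0$, and therefore
\[
\E(Y_i+d)_+=\E Y_i+d+\E(-Y_i-d)_+\ge(\E Y_i+d)_++d\,\Prob(Y_i<-2d).
\]
For $i\notin Q$, Jensen's inequality gives $\E(Y_i+d)_+\ge(\E Y_i+d)_+$. Also $(\lambda/\delta+d)_+\ge(\lambda+d)_+-rd$ for every real $\lambda$. Summing over $i$,
\[
\E\sum_i(Y_i+d)_+\ge\Phi(H)+d\left(\frac{pdn}{4}-s-rn\right).
\]
Since $s\le xn/B$, we can fix $B$ so that for small $r$ the last term is at least $\varepsilon n$, where $\varepsilon=pd^2/8$. Let $H_t$ be the random history at date $t$, and $c_{it}$ the consumption of $i$ at that date. Using the definition of $Y_i$ and averaging over histories,
\begin{equation}\label{drift}
\E\Phi(H_{t+1})-\E\Phi(H_t)\ge\varepsilon n-\frac1\Delta\sum_i\E|u(c_{it})-u(\mu)| .
\end{equation}

\textbf{Step 3: Current consumption cannot offset the increase.} Let
\[
D(c)=u(\mu)+u'(\mu)(c-\mu)-u(c)\ge0,\qquad D_t=\frac1n\sum_i\E D(c_{it}).
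\]
Expected mean consumption is $\mu$ at every date. Hence, by \eqref{bounded},
\[
(1-\delta)\sum_{t\ge0}\delta^tD_t=\frac{r\Delta}{n}\sum_i\lambda_i(H_0)\le2r\Delta .
\]
For any integer $R\ge1$ with $\delta^R\ge1/2$, this gives $\sum_{t<R}D_t\le2\Delta/\delta^R\le4\Delta$.

The function $D$ is convex, with $D(\mu)=D'(\mu)=0$ and $D''(\mu)>0$. It is thus at least quadratic near $\mu$ and at least linear away from $\mu$, so $|c-\mu|\le C(\sqrt{D(c)}+D(c))$. Consequently,
\[
|u(c)-u(\mu)|\le u'(\mu)|c-\mu|+D(c)\le C\big(\sqrt{D(c)}+D(c)\big).
\]
By the Cauchy--Schwarz inequality,
\[
\sum_{t<R}\frac1n\sum_i\E|u(c_{it})-u(\mu)|\le C\big(\sqrt{4\Delta R}+4\Delta\big).
\]
Summing \eqref{drift} over $t<R$, dividing by $n$, and using \eqref{bounded}, we obtain
\[
2\ge\varepsilon R-C\big(\sqrt R+1\big).
\]
Fix $R$ so large that this inequality fails. For $\delta$ close to one we have $\delta^R\ge1/2$, which gives the contradiction. Hence $N^G(\delta)\le Bm$ for all such $\delta$.\qed

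\end{document}
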